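\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\AMZL}{\operatorname{AM}_{\rm Z}}
\newcommand{\AMZA}{\operatorname{AM}_{\rm ZA}}
\newcommand{\ASS}{\operatorname{ass}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\Cplx}{\mathbb C}
\newcommand{\cZL}{\mathcal{ZL}}
\newcommand{\cN}{\mathcal N}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\anorm}[1]{\Vert#1\Vert_{\rm A}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\gen}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{definition}
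\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{qn}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A structure theorem for the ZL-amenability constant\\ of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi used an elementary minorant $\ASS(G)$ to show that the ZL-amenability constant of a finite group never lies strictly between $1$ and $7/4$. He asked whether these constants can form a strictly decreasing sequence.

We determine which families of finite groups have bounded ZL-amenability constant, in terms of the way their conjugacy classes fill cosets. The same families arise if one bounds the amenability constant of the central Fourier algebra, or merely the minorant $\ASS(G)$. We deduce that the set of ZL-amenability constants is well-ordered, of order type $\omega^\omega$, and that its limit points are rational. Thus there is a gap above every real number.
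\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group. The amenability constant of the centre of $\ell^1(G)$ is called the \emph{ZL-amenability constant} of $G$. Azimifard, Samei and Spronk \cite{AzSaSp} showed that it equals
\[
\AMZL(G)=\frac1{|G|^2}\sum_{C,D\in\Conj(G)}|C||D|\,\Bigl|\sum_{\chi\in\Irr(G)}\chi(e)^2\chi(C)\overline{\chi(D)}\Bigr| .
\]
The terms with $C=D$ involve no cancellation, and add up to the minorant
\[
\ASS(G)=\frac1{|G|^2}\sum_{C\in\Conj(G)}\sum_{\chi\in\Irr(G)}|C|^2\chi(e)^2|\chi(C)|^2 .
\]
This is also a minorant for $\AMZA(G)$, the amenability constant of the central Fourier algebra \cite{AS,Saw}. All three invariants equal $1$ on abelian groups. For the first of them, the next value is known.

\begin{quoted}[Choi, \cite{Choi}]\label{t:choi}
If $\AMZL(G)<7/4$ then $G$ is abelian.
\end{quoted}

We ask what can be said about $G$ when $7/4$ is replaced by an arbitrary bound. The answer cannot be that $G$ is nearly abelian in the usual sense. The affine groups and the Heisenberg groups over finite fields have bounded ZL-amenability constants, by the formula in \cite{ACS}, although their commuting probabilities tend to $0$. What these groups share with nearly abelian ones is the shape of their conjugacy classes. Write $x^H=\{h^{-1}xh: h\in H\}$.

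\begin{dfn}\label{d:flat}
A finite group $G$ is \emph{$L$-flat} if it has a normal subgroup $H$ of index at most $L$, and a set $\cN$ of at most $L$ normal subgroups of $H$, such that for each $x\in G$ some $N\in\cN$ satisfies
\[
x^H\subseteq xN\qquad\text{and}\qquad |x^G\cap xN|>\tfrac12|N| .
\]
\end{dfn}

The name is adapted from \cite{TM}, where a group is called flat if its conjugacy classes are cosets. Our main result is the following.

\begin{thm}\label{t:main}
For any family of finite groups, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\AMZL$ is bounded on the family.
\item[\rm(ii)] $\AMZA$ is bounded on the family.
\item[\rm(iii)] $\ASS$ is bounded on the family.
\item[\rm(iv)] There is an $L$ such that every group in the family is $L$-flat.
\end{enumerate}
\end{thm}

\begin{rem}
In particular, the diagonal terms in the formula for $\AMZL$ control the whole sum. Sawatzky \cite{Saw} proved that $\AMZL=\AMZA$ for certain classes of groups. He also found that the two constants differ in general, and that $\AMZA$ and $\ASS$ can increase on passing to a quotient. As far as we know, no general upper bound for one of the two amenability constants in terms of the other was available.
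\end{rem}

\begin{cor}\label{c:solvable}
The following are bounded in terms of $\ASS(G)$: the number of conjugacy class sizes of $G$; the number of its character degrees; and the index and derived length of its solvable radical.
\end{cor}

Section~6 of \cite{Choi} raises several questions about the set
$\cZL=\{\AMZL(G): G\text{ finite}\}$.
One of them is whether $\cZL$ contains a strictly decreasing sequence. It does not.

\begin{thm}\label{t:wellorder}
$\cZL$ is well-ordered, with order type $\omega^\omega$, and all its limit points are rational. In particular, for every real $t$ there is $\delta>0$ such that no finite group satisfies $t<\AMZL(G)<t+\delta$.
\end{thm}

This parallels the theorems of Eberhard \cite{Eb} and Browning \cite{Br} on commuting probabilities, which settled Joseph's conjectures. One difference is that $\cZL$ is not closed (Corollary~\ref{c:notclosed}).

The main work lies in the implication (iii)$\Rightarrow$(iv). Each of $\AMZL(G)$ and $\AMZA(G)$ is the norm of an idempotent, so theorems such as those of Rider \cite{Rider} and Sanders \cite{Sanders} give information about them. These theorems do not apply to $\ASS(G)$, and we do not use them. We do borrow from Green and Sanders \cite{GS,Sanders} the idea of locating subgroups by the Balog--Szemer\'edi--Gowers theorem followed by a theorem of Freiman type. The classification of finite simple groups is not needed. Since we use ultraproducts, we obtain no explicit bound for $L$.

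\subsection*{Structure of the paper}
Section~\ref{s:prelim} fixes notation and shows that (i) and (ii) each imply (iii). Section~\ref{s:upper} shows that (iv) implies (i) and (ii), and deduces Corollary~\ref{c:solvable} from Theorem~\ref{t:main}. Section~\ref{s:inverse} contains an inverse theorem for class functions, which is used in Section~\ref{s:main} to prove that (iii) implies (iv). In Section~\ref{s:values} we prove Theorem~\ref{t:wellorder} and find the initial segment of $\cZL$. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and terminology}
Functions on a finite group $\Gamma$ are identified with elements of $\Cplx\Gamma$. Inner products and $\ell^p$-norms refer to counting measure. We write $\mu_X=1_X/|X|$, $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The minimal central idempotents are $p_\chi=\chi(e)\overline\chi/|\Gamma|$.

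The norm of the Fourier algebra is denoted by $\anorm{\cdot}$. It dominates the supremum norm, is translation invariant, and is submultiplicative for pointwise and tensor products. It does not increase on restriction to a subgroup, and equals $1$ on indicator functions of subgroups. For class functions, $\anorm{\sum c_\chi\chi}=\sum|c_\chi|\chi(e)$.

A \emph{power map} of $\Gamma$ is a map $x\mapsto x^k$ with $k$ coprime to $|\Gamma|$. Power maps permute the conjugacy classes, preserving their sizes, and act on $\Irr(\Gamma)$ by Galois conjugation. They induce all the power maps of each subquotient. A function fixed by all of them is \emph{power-invariant}.

If $N\unlhd H\unlhd G$, put $Z_G(H/N)=\{x\in G:[x,H]\le N\}$. The condition says that $h^x\in hN$ for all $h\in H$. Hence $Z_G(H/N)$ is a subgroup which contains and normalizes $N$, and is normalized by $H$.

\subsection{Formulas for the three invariants}
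A function on $G\times G$ will also be regarded as a matrix acting on $\ell^2(G)$. Then $\norm\cdot_2$ is the Hilbert--Schmidt norm, and $\norm\cdot$ denotes the operator norm. Let $R\subseteq G\times G$ be the conjugacy relation, and put
\begin{equation}\label{eq:TE}
T=\sum_\chi p_{\overline\chi}\otimes p_\chi,\qquad
E=\sum_\chi \frac{|G|}{\chi(e)^2}\,p_{\overline\chi}\otimes p_\chi .
\end{equation}
As a matrix, $E$ is the orthogonal projection onto the class functions. The formulas of \cite{AzSaSp} and \cite{AS} say that
\[
\AMZL(G)=\norm T_1,\qquad \AMZA(G)=\anorm{1_R},\qquad \ASS(G)=\ip T{1_R}.
\]

The class functions have two \emph{standard bases}, formed by the unit vectors $e_C=1_C/|C|^{1/2}$ and by the unit vectors $e_\chi=\chi/|G|^{1/2}$. Put
\[
A_{\chi,C}=|\ip{e_\chi}{e_C}|^2,\qquad w_{\chi,C}=\chi(e)^2|C|/|G| .
\]
The matrix $A$ is the doubly stochastic matrix used in \cite{Choi}. We have
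\begin{equation}\label{eq:wA}
A_{\chi,C}\le w_{\chi,C},\qquad \ASS(G)=\sum_{\chi,C}w_{\chi,C}A_{\chi,C}.
\end{equation}
Let $\cp(G)=|\Conj(G)|/|G|$ be the commuting probability.

\begin{prop}\label{p:minorant}
$\min(\AMZL(G),\AMZA(G))\ge2\ASS(G)-1$ and $\ASS(G)\ge2-\cp(G)$.
\end{prop}

\begin{proof}
The entries of $T$ add up to $1$, so $\norm T_1\ge\ip T{2\cdot1_R-1_{G\times G}}=2\ASS(G)-1$. The element $2T-\delta_{(e,e)}$ acts as $\pm1$ in each irreducible representation of $G\times G$. Pairing it with $1_R$ gives the same lower bound for $\anorm{1_R}$. Finally,
\[
0\le\frac1{|G|}\sum_{\chi,C}A_{\chi,C}(\chi(e)^2-1)(|C|-1)=\ASS(G)-2+\cp(G).\qedhere
\]
\end{proof}

\subsection{Ultraproducts}\label{ss:ultra}
Twice we shall form the ultraproduct of a sequence of putative counterexamples, along a non-principal ultrafilter. Subsets, subgroups, functions and operators are then understood to be \emph{internal}, that is, given by sequences of such objects. Orders, norms and generated subgroups are formed term by term, and facts about finite groups transfer by \L o\'s's theorem.

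In this setting ``finite'' means bounded by an ordinary real number, and $o(1)$ means smaller in modulus than every ordinary positive real. We write $a\lesssim b$ if $a/b$ is finite. The letters $\delta,\veps,\eta,\tau,\Lambda$ denote ordinary positive reals. An internal function attains its maximum modulus, so pointwise $o(1)$ estimates are uniform.

For subgroups, $N\preceq N'$ means that $|N:N\cap N'|$ is finite. They are \emph{commensurable} if $N\preceq N'\preceq N$. A subgroup is \emph{almost normal} if it has finitely many conjugates.

\section{Upper bounds for $L$-flat groups}\label{s:upper}

\begin{eg}
If $G$ has an abelian normal subgroup $H$ of index $L$, then $G$ is $L$-flat: use the subgroups $[x,H]$. If $|[G,G]|$ is bounded, the same choice works with $H$ the centralizer of $[G,G]$. The Heisenberg groups over $\mathbf F_q$, and the groups $\mathbf F_q\rtimes\mathbf F_q^\times$, are $2$-flat.

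The constant $\frac12$ in Definition~\ref{d:flat} cannot be lowered. For odd $q$, consider the subgroup of index $2$ in $\mathbf F_q\rtimes\mathbf F_q^\times$. Each non-trivial class fills a proportion at least $(q-1)/2q$ of a coset of $\mathbf F_q$. However, the formula of \cite{ACS} shows that $\AMZL\to\infty$ as $q\to\infty$.
\end{eg}

In this section, ``bounded'' means bounded in terms of $L$.

\begin{prop}\label{p:upper}
Let $G$ be $L$-flat.
\begin{enumerate}
\item[\rm(a)] $1_R$ is a signed sum of boundedly many indicator functions of subgroups of $G\times G$.
\item[\rm(b)] $G$ has boundedly many class sizes and character degrees.
\item[\rm(c)] $T=\sum_{i=1}^rc_i\mu_{X_i}$, where the $X_i$ are left cosets of subgroups of $G\times G$, and $(c_1,\dots,c_r)$ belongs to a finite set of rational tuples depending only on $L$.
\end{enumerate}
In particular, $\AMZA(G)$ and $\AMZL(G)$ are bounded.
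\end{prop}

\begin{proof}
Take $H$ and $\cN$ as in Definition~\ref{d:flat}, and enlarge $\cN$ so that it is closed under conjugation. Call a subgroup of $G\times G$ \emph{admissible} if it is normalized by $H\times H$.

(a) For $N\in\cN$ and $g\in G$, the set
\[
K_{N,g}=\{(x,y): x\in Z_G(H/N),\ y^g\in xN\}
\]
is an admissible subgroup, which depends on $g$ only through $gH$. Let $\psi_N$ be the average over $g$ of $|N|^{-1}1_{K_{N,g}}$. Thus $\psi_N(x,y)=0$ unless $x\in Z_G(H/N)$, in which case
\[
|y^G|\,\psi_N(x,y)=|y^G\cap xN|/|N| .
\]
Put $\beta(x)=\max_N\psi_N(x,x)$. This is a class function, and $|x^G|\beta(x)>\frac12$ by flatness. We claim that $x$ and $y$ are conjugate if and only if some $N$ satisfies
\[
\psi_N(x,x)=\beta(x)\quad\text{and}\quad\psi_N(x,y)=\beta(y).
\]
If they are conjugate, take $N$ attaining the maximum for $x$. Conversely, the two equations imply that $x^G$ and $y^G$ each contain more than half of $xN$, so they meet.

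Hence $R$ is a Boolean combination of the subgroups $K_{N,g}$, $D_{N,g}\times G$ and $G\times D_{N,g}$, where $D_{N,g}=\{x:(x,x)\in K_{N,g}\}$. Inclusion--exclusion gives (a), with admissible subgroups.

(b) For a subgroup $K$, the non-zero row sums of the matrix $1_K$ are all equal. So $1_R$ has boundedly many distinct row sums, and these are the class sizes. They are also the non-zero eigenvalues of the symmetric matrix $1_R$, whose range is the space of class functions. Therefore $E$ is a polynomial in this matrix, of bounded degree and without constant term.

The matrix product $1_K1_{K'}$ is a multiple of $1_{K\circ K'}$, where $K\circ K'$ is the composite relation. If $K$ and $K'$ are admissible subgroups, so is $K\circ K'$. Thus $E$ is a linear combination of boundedly many $\mu_K$ with $K$ admissible.

We now work in the group algebra of $G\times G$. Since $E$ is central, we may replace each $\mu_K$ by the average $z_K$ of its conjugates. On an irreducible module $V$, the element $z_K$ acts as the scalar $\dim V^K/\dim V$. By Clifford's theorem, $V$ restricts to $H\times H$ as a sum of at most $L^2$ irreducibles of equal dimension, and $V^K$ is a submodule. So this scalar lies in the finite set of fractions in $[0,1]$ with denominator at most $L^2$. By \eqref{eq:TE}, there are boundedly many degrees.

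(c) By \eqref{eq:TE}, $T$ acts on $V$ as $1$ if $E$ acts by a non-zero scalar, and as $0$ otherwise. Lagrange interpolation now expresses $T$ as a polynomial in the $z_K$, taken from a finite list of rational polynomials. Each $z_K$ is an average of boundedly many elements $\delta_x*\mu_W$ with $W\unlhd H\times H$. A product of such elements has the same form. Expanding the polynomial gives (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:solvable}, assuming Theorem~\ref{t:main}]
The first two bounds follow from Proposition~\ref{p:upper}(b). Next we show that the subgroup $H$ in Definition~\ref{d:flat} is solvable. The conditions there pass to quotients, so we may suppose that $G$ has trivial solvable radical, and must show that $H$ is trivial.

If it is not, $H$ contains a minimal normal subgroup $S^r$ of $G$, with $S$ non-abelian simple. Let $x\in S^r$ have no trivial coordinate. The corresponding $N$ contains $[x,S^r]=S^r$, and $x^G\subseteq S^r$. So $x^G$ contains more than half of $S^r$. All such $x$ are therefore conjugate, and all non-trivial elements of $S$ have the same order. This is impossible.

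Thus, in the original group, the solvable radical has index at most $L$. It has boundedly many character degrees, by Clifford's theorem. Finally, a solvable group with $k$ character degrees has derived length at most $3k-2$, by \cite{Is}.
\end{proof}

\section{An inverse theorem for class functions}\label{s:inverse}

The following lemma is our source of subgroups. It is proved in the Appendix.

\begin{lem}\label{l:subgroup}
For each $\tau>0$ there is $\Lambda$ with the following property. Let $v$ be a non-zero power-invariant class function on a finite group $\Gamma$, with $\anorm v\le1$, and put $s=\norm v_2^2$. Suppose that $|v|\ge\tau$ on a set $S_1$ with $|S_1|\ge\tau s$. Then there is a subgroup $K$, with at most $\Lambda$ conjugates, such that $|K|\le\Lambda s$ and $|K\cap S_1|\ge s/\Lambda$.
\end{lem}

Any two functions satisfy $|\ip fg|\le\norm f_2\norm g_2$ and $|\ip fg|\le\norm f_1\anorm g$. We examine the case where both inequalities are sharp up to a constant.

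\begin{thm}\label{t:inverse}
For each $\Lambda$ there is $\Lambda'$ with the following property. Let $f,g$ be non-zero power-invariant class functions on a finite group $\Gamma$, such that
\[
\max\bigl(\norm f_2\norm g_2,\ \norm f_1\anorm g\bigr)\le\Lambda|\ip fg| .
\]
Then there are $K\le\Gamma$ and $\phi\in\Irr(K)$, such that $|K:\ker\phi|\le\Lambda'$, the pair $(K,\phi)$ has at most $\Lambda'$ conjugates, and, with $\phi$ extended by zero,
\[
\Lambda'|\ip f\phi|\ge\norm f_2\norm\phi_2,\qquad \Lambda'|\ip g\phi|\ge\norm g_2\norm\phi_2 .
\]
\end{thm}

\begin{proof}
Here all implied constants depend only on $\Lambda$. Normalize so that $\norm f_2=\norm g_2=1$. Put $v=g/\anorm g$ and $s=\norm v_2^2=\anorm g^{-2}$. Choose $\tau$ with $\Lambda\tau+\tau^{1/2}\le1/(2\Lambda)$.

The set $\{|v|\ge\tau\}$ has at most $s/\tau^2$ points. By repeated use of Lemma~\ref{l:subgroup}, all but at most $\tau s$ of them lie in a union $U$ of boundedly many subgroups of the kind given there. Then
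\[
\sum_{x\notin U}|f(x)g(x)|\le\tau\anorm g\norm f_1+(\tau s)^{1/2}\norm g_\infty\le\frac1{2\Lambda}.
\]
By inclusion--exclusion, some intersection $K$ of these subgroups satisfies $|\ip f{1_Kg}|\gtrsim1$. It has boundedly many conjugates, and $|K|\lesssim s$.

For $\phi\in\Irr(K)$, put $\alpha_\phi=|\ip f\phi|/\norm\phi_2$ and $\beta_\phi=|\ip g\phi|/\norm\phi_2$. Then
\[
\sum\alpha_\phi\beta_\phi\gtrsim1,\qquad\sum\alpha_\phi^2\le1,\qquad
\sum\phi(e)\beta_\phi=|K|^{1/2}\anorm{g|_K}\lesssim1 .
\]
In the first sum, the terms with $\alpha_\phi<\eta\phi(e)$ contribute $O(\eta)$, and those with $\beta_\phi<\eta$ contribute $O(\eta^{1/2})$. So for a suitable $\eta=\eta(\Lambda)$, some $\phi$ has $\alpha_\phi\ge\eta\phi(e)$ and $\beta_\phi\ge\eta$. In particular $\phi(e)\le1/\eta$.

The value of $\alpha_\phi$ is unchanged by Galois conjugation, and by conjugation under the normalizer of $K$. So $\phi$ has at most $\eta^{-2}$ conjugates of either kind. The sum $\theta$ of its Galois conjugates is an integer-valued character, of degree $t\le\eta^{-3}$, with the same kernel as $\phi$. Following Blichfeldt, consider the virtual character $\prod_{j=-t}^{t-1}(\theta-j)$. It equals $(2t)!$ on $\ker\phi$ and vanishes elsewhere. Its mean is an integer, so $|K:\ker\phi|$ divides $(2t)!$.
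\end{proof}

\section{Groups with bounded minorant}\label{s:main}

This section proves (iii)$\Rightarrow$(iv) in Theorem~\ref{t:main}. If the implication fails, there are a real number $M$ and finite groups $G_L$, such that $\ASS(G_L)\le M$ and $G_L$ is not $L$-flat. Let $G$ be their ultraproduct, and use the conventions of Section~\ref{ss:ultra}. It suffices to show that $G$ is $L$-flat for some finite $L$.

The plan is to capture all class functions by functions on finitely many subquotients of $G$. If a space of dimension $n$ is left over, we find a new subquotient which captures a fixed proportion of it. We also find a contribution to $\ASS(G)$ from pairs with $w_{\chi,C}$ comparable to $1/n$. This forces the process to stop.

\subsection{Sections and systems}

\begin{dfn}
A \emph{section} is a pair $(F,N)$ of almost normal subgroups of $G$ with $N\unlhd F$. It is \emph{almost central} if $[F,H]\preceq N$ for some subgroup $H$ of finite index in $G$. It is \emph{weakly central} if this holds with $F$ replaced by a subgroup of finite index in $F$. It is \emph{dominated} by a section $(F',N')$ if $F\preceq F'$ and $N'\preceq N$.
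\end{dfn}

The \emph{projection} of $(F,N)$ is the orthogonal projection $Pf=1_F\cdot(f*\mu_N)$ of $\ell^2(G)$ onto the functions on $F/N$. It commutes with power maps, and is contractive for $\norm\cdot_1$ and $\anorm\cdot$. If $v,v'$ lie in the same standard basis, then $\ip{Pv}{v'}\ge0$. For the basis of characters, this holds because $P\chi$ is a character of $F$, or zero. If $P'$ is the projection of $(F',N')$, then
\begin{equation}\label{eq:trace}
\frac{\Tr(PP')}{\Tr P}=\frac{|F\cap F'|}{|F|}\cdot\frac{|N\cap N'|}{|N'|}.
\end{equation}
So $(F,N)$ is dominated by $(F',N')$ exactly when $\Tr(PP')\gtrsim\Tr P$.

A \emph{system of size $m$} is a family of sections $(F_a,N_a)$, indexed by a finite $G$-set with $m$ elements, and equivariant under conjugation. Let $H_0$ be the kernel of the action on the indices; it has index at most $m!$. The system is \emph{regular} if
\[
N_a\le H_0\ \text{ for all }a,\qquad\text{and}\qquad N_a\le F_b\ \text{ whenever }N_a\preceq F_b .
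\]
We can \emph{regularize} any system, by intersecting each $N_a$ with $H_0$ and with all $F_b\succeq N_a$. The result is normal in $F_a$ and has finite index in $N_a$.

Let $P_a$ be the projections of a regular system. If $N_a\le F_b$ and $N_b\le F_a$, then $P_a$ and $P_b$ commute. Otherwise, after exchanging $a$ and $b$ if necessary,
\begin{equation}\label{eq:orth}
\norm{f\mapsto1_{F_b}\cdot(f*\mu_{N_a})}=|N_a:N_a\cap F_b|^{-1/2}=o(1).
\end{equation}
Thus the $P_a$ commute up to $o(1)$, and the spectrum of $\Theta=\sum_aP_a$ lies within $o(1)$ of $\{0,\dots,m\}$. Let $\widetilde\Pi$ be the spectral projection of $\Theta$ for $[0,\frac12)$. Up to $o(1)$ in operator norm, it equals both
\[
\prod_a(1-P_a)\quad\text{(in any order)}\qquad\text{and}\qquad\Pi_0=\prod_{j=1}^m(1-\Theta/j).
\]
The operator $\Pi_0$ has norm at most $\binom{2m}m$ for each of $\norm\cdot_1$, $\norm\cdot_2$ and $\anorm\cdot$. Since $\Theta$ commutes with conjugation, $\Pi=E\widetilde\Pi$ is a projection. We call its rank $n$ the \emph{defect} of the system.

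If the defect is zero, then $\ip{\Theta e_C}{e_C}\ge1-o(1)$ for every class $C$. Explicitly,
\begin{equation}\label{eq:defect0}
\sum_{a:\,x\in F_a}\frac{|x^G\cap xN_a|}{|N_a|}\ge1-o(1)\qquad(x\in G).
\end{equation}

We say that a system \emph{covers} $(F,N)$ if $F\le F_a$ and $N_a\le N$ for some $a$.

\begin{lem}\label{l:progress}
Suppose that a second regular system, of defect $n'$, covers every member of the first, and also a section with projection $P$. Then $n'\le n-\norm{P\Pi}_2^2+o(n)$.
\end{lem}

\begin{proof}
Let $\Pi'$ belong to the second system. Then $P\Pi'=o(1)$ and $\Theta\Pi'=o(1)$, so $(1-\Pi)\Pi'=o(1)$. Hence $n'\le n$ and $\norm{\Pi-\Pi'}_2^2=n-n'+o(n)$. Now use $\norm{P\Pi}_2\le\norm{\Pi-\Pi'}_2+\norm{P\Pi'}_2$.
\end{proof}

Some of our constants will depend on $m$, so we need ways of covering a new section without increasing $m$. The next lemma is proved in the Appendix.

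\begin{lem}\label{l:merge}
Let $(F,N)$ be an almost central section and let $(F_a,N_a)$ be a system. In each of the following cases there is a system $(F_a',N_a')$, with the same index set, which covers $(F,N)$ and every $(F_a,N_a)$.
\begin{enumerate}
\item[\rm(a)] The given sections are weakly central and one of them dominates $(F,N)$. The new sections are then weakly central.
\item[\rm(b)] The given sections are almost central and some $N_a$ is commensurable with $N$. The new sections are then almost central, and each $N_a'$ is commensurable with $N_a$.
\end{enumerate}
\end{lem}

\subsection{Localizing the defect}

Fix a regular system of size $m$. For a subset $X$ of a standard basis, let $Q_X$ be the orthogonal projection onto its span. We show that the range of $\Pi$ lies close to the span of $O(n)$ classes, and also to the span of $O(n)$ characters.

\begin{lem}\label{l:local}
For each $\veps>0$ there is $\eta\in(0,\frac12)$, depending only on $\veps$ and $m$, with the following property. If $X$ is the set of vectors $v$ in one of the standard bases with $\norm{\Pi v}_2\ge\eta$, then
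\[
|X|\le n/\eta^2\qquad\text{and}\qquad\norm{\Pi-\Pi Q_X}\le\veps .
\]
\end{lem}

\begin{proof}
The first inequality holds because $\Tr\Pi=n$. We prove the second in three steps.

\paragraph{Step 1.} Given an orthonormal basis, call an orthogonal projection a \emph{block projection} if its range is spanned by vectors with disjoint supports. These supports are its \emph{blocks}. Equivalently, the range is defined by linear equations which each involve at most two coordinates. So the product of commuting block projections $P,P'$ is a block projection. We claim that for each basis vector $b$,
\begin{equation}\label{eq:super}
PP'b=0\qquad\text{or}\qquad\norm{PP'b}_2\ge\norm{Pb}_2\norm{P'b}_2 .
\end{equation}
Suppose that $u=PP'b\neq0$. Then $Pb$ and $P'b$ are multiples of the restrictions of $u$ to the respective blocks containing $b$. The multipliers are positive, because all three vectors have positive $b$-coordinate. So every coordinate contributes non-negatively to $\ip{Pb}{P'b}=\norm u_2^2$. The coordinate $b$ contributes $\norm{Pb}_2^2\norm{P'b}_2^2$, which proves the claim.

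\paragraph{Step 2.} Put $h=|G:H_0|$. Let $\mathcal V$ be the space of functions on $G$ invariant under conjugation by $H_0$. Each $P_a$ preserves $\mathcal V$. For either standard basis, we find an orthonormal basis $\{b\}$ of $\mathcal V$ with these properties.
\begin{itemize}
\item Each standard vector involves at most $h^2$ of the $b$, and each $b$ is involved in at most $h$ standard vectors.
\item Each $P_a$ is a block projection on $\mathcal V$.
\item If $P_a$ and $P_{a'}$ do not commute, then $\min(\norm{P_ab}_2,\norm{P_{a'}b}_2)=o(1)$ for every $b$.
\end{itemize}

For the classes, take the normalized indicator functions of the $H_0$-orbits. The blocks of $P_a$ correspond to the sets $x^{H_0}N_a$ with $x\in F_a$. The third property follows from \eqref{eq:orth}, since $b$ is an eigenvector for multiplication by each $1_{F_a}$.

For the characters, take a coset $gH_0$ and $\theta\in\Irr(H_0)$. By Schur's lemma, the elements of $\Cplx[gH_0]p_\theta$ that commute with $H_0$ form a space of dimension at most $1$. These spaces are orthogonal and span $\mathcal V$. Choose a unit vector in each non-zero one. The first property follows from Clifford's theorem. The third follows from \eqref{eq:orth}, since $b$ is now an eigenvector for convolution by each $\mu_{N_a}$.

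For the second property, let $F^0=F_a\cap H_0$, which is normal in $F_a$ and in $H_0$. The space $P_a\mathcal V$ is the sum of the spaces
\[
\mathcal V\cap\Cplx[gF^0]\sum_{\psi\in\Omega}p_\psi ,
\]
where $gF^0\in F_a/F^0$ and $\Omega$ is an $H_0$-orbit in $\Irr(F^0/N_a)$. An element of such a space is determined by its component at a single $\psi\in\Omega$. So, by Schur's lemma again, the dimension is at most $1$. This space involves only the pairs $(gH_0,\theta)$ with $\theta$ lying over $\Omega$. Hence different spaces have disjoint supports.

\paragraph{Step 3.} Put $r=mh^2+1$, and take numbers $\frac12=\eta_0>\eta_1>\dots>\eta_r=\eta$, to be specified below. For $l<r$ let $I_l(b)=\{a:\norm{P_ab}_2\ge\eta_l\}$. The projections indexed by $I_l(b)$ commute. For $I\subseteq I_l(b)$ let $P_I=\prod_{a\in I}P_a$. Define an operator $J_l$ on $\mathcal V$ by
\[
J_lb=\prod_{a\in I_l(b)}(1-P_a)\,b=\sum_{I\subseteq I_l(b)}(-1)^{|I|}P_Ib .
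\]
Then $J_l-1$ is a finite sum of operators $\pm P_ID_I$, with $I\ne\emptyset$ and $D_I$ a coordinate projection. Hence $\widetilde\Pi J_l=\widetilde\Pi+o(1)$ on $\mathcal V$.

By \eqref{eq:super}, each non-zero term $P_Ib$ above has norm at least $\eta_l^m$. It is supported on the $P_I$-block of $b$, and $\sum\norm{P_Ib'}_2^2=1$ when $b'$ runs over that block. So each coordinate occurs in $J_lv$ for at most $h2^m\eta_l^{-2m}$ standard vectors $v$.

Let $v$ be a standard vector outside $X$. By the pigeonhole principle there is $l=l(v)<r$ such that none of the numbers $\norm{P_ab}_2$, with $b$ involved in $v$, lies in $[\eta_{l+1},\eta_l)$. For these $b$ we have $\norm{J_lb-\widetilde\Pi b}_2\le m\eta_{l+1}+o(1)$. Since $\norm{\Pi v}_2<\eta$, we get $\norm{J_lv}_2\le(hm+2)\eta_{l+1}$. By Cauchy--Schwarz, the norm of $J_l$ on the span of $\{v\notin X:l(v)=l\}$ is at most
\[
(h2^m)^{1/2}\eta_l^{-m}(hm+2)\eta_{l+1}.
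\]
Choose the $\eta_l$ successively so that this is at most $\veps/(2r)$. Then $\Pi$ has norm at most $\veps/r$ on each of these $r$ spans, and the lemma follows.
\end{proof}

\subsection{Finding a new section}

Call a positive integer $n$ (not necessarily finite) \emph{$\delta$-costly} if the pairs with $\delta\le nw_{\chi,C}\le1/\delta$ contribute at least $\delta$ to the sum in \eqref{eq:wA}.

\begin{lem}\label{l:match}
For each $\Lambda\ge1$ there is $\delta=\delta(M,\Lambda)$ with the following property. Let $X$ and $Y$ be sets of classes and of irreducible characters, invariant under power maps, with $|X|,|Y|\le\Lambda n$. Let $V_1,V_2$ be operators on $\ell^2(G)$ which commute with conjugations and power maps, and have norm at most $\Lambda$ for $\norm\cdot_1$, $\norm\cdot_2$ and $\anorm\cdot$. Suppose that
\[
|\ip{V_1Q_X}{V_2Q_Y}|\ge n/\Lambda .
\]
Then $n$ is $\delta$-costly, and there is an almost central section whose projection $P$ satisfies
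\[
\Tr P\le n/\delta,\qquad\norm{PV_1Q_X}_2^2\ge\delta n,\qquad\norm{PV_2Q_Y}_2^2\ge\delta n .
\]
\end{lem}

\begin{proof}
In this proof the implied constants depend only on $M$ and $\Lambda$. We first pass to a single scale. Put
\[
X_j=\{C\in X:2^j\le|C|<2^{j+1}\},\qquad
Y_k=\Bigl\{\chi\in Y:2^k\le\frac{|G|}{n\chi(e)^2}<2^{k+1}\Bigr\}.
\]
On $Y_k\times X_j$, the number $nw_{\chi,C}$ is within a factor $2$ of $2^{j-k}$. Let
\[
t_{jk}=\ip{V_1Q_{X_j}}{V_2Q_{Y_k}}=\sum_{C\in X_j,\ \chi\in Y_k}\ip{V_1e_C}{V_2e_\chi}\ip{e_\chi}{e_C}.
\]
For each $C$ we have $\sum_\chi|\ip{V_1e_C}{V_2e_\chi}|^2\le\Lambda^4$.

By \eqref{eq:wA}, the sum of $A_{\chi,C}$ over pairs with $j-k>J$ is at most $2^{-J}Mn$. Over pairs with $k-j>J$ it is at most $2^{-J}\Lambda^2n$. So Cauchy--Schwarz gives $J=J(M,\Lambda)$ with $\sum_{|j-k|\le J}|t_{jk}|\gtrsim n$. For $|j-k|\le J$ it also gives
\begin{equation}\label{eq:tjk}
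|t_{jk}|^2\lesssim|X_j|\sum_{Y_k\times X_j}A_{\chi,C}\lesssim|X_j|^2|Y_k|/n .
\end{equation}
Thus $|t_{jk}|^{2/3}\lesssim n^{-1/3}(|X_j|+|Y_k|)$, and $\sum_{|j-k|\le J}|t_{jk}|^{2/3}\lesssim n^{2/3}$. Comparing the two sums, we find $j,k$ with $|j-k|\le J$ and $|t_{jk}|\gtrsim n$. The first inequality in \eqref{eq:tjk} now shows that $n$ is $\delta$-costly for a suitable $\delta$.

The matrices $f=V_1Q_{X_j}$ and $g=V_2Q_{Y_k}$ are power-invariant class functions on $G\times G$. Since $\norm{e_C}_1^2=|C|$ and $\anorm{e_\chi}^2=\chi(e)^2/|G|$, we have
\[
\norm f_1\lesssim2^jn,\qquad\anorm g\lesssim2^{-k},\qquad\norm f_2^2,\ \norm g_2^2\lesssim n\lesssim|\ip fg| .
\]
In particular $\norm f_2^2$ and $\norm g_2^2$ are comparable to $n$. Theorem~\ref{t:inverse} gives $K\le G\times G$ and $\phi\in\Irr(K)$. Let $F$ be the image of $K$ in the first factor, and put
\[
N^+=\{x:(x,e)\in K\},\qquad N=\{x:(x,e)\in\ker\phi\}.
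\]
Both are normal in $F$, and $|N^+:N|\lesssim1$. Choose $H$ of finite index in $G$ such that $H\times\{e\}$ fixes $(K,\phi)$. Then $H$ normalizes $F$ and $N$, and $[F,H]\le N^+$. So $(F,N)$ is an almost central section.

Its projection satisfies $P\phi=\phi$ as matrices. Hence $\norm{Pf}_2\ge|\ip f\phi|/\norm\phi_2\gtrsim n^{1/2}$, and likewise for $g$. This gives the last two inequalities.

The matrix $1_K$ consists of $d=|F:N^+|$ disjoint all-ones blocks of the same shape, so $\norm\phi\lesssim\norm{1_K}=(|K|/d)^{1/2}$. The trace norm of $f$ is $\lesssim n$. Therefore
\[
(n|K|)^{1/2}\lesssim|\ip f\phi|\lesssim n(|K|/d)^{1/2}.
\]
It follows that $\Tr P=|F:N|\lesssim d\lesssim n$.
\end{proof}

The next result is the key to termination. Either its constant is independent of $m$, or the new section can be absorbed without increasing $m$.

\begin{prop}\label{p:step}
Consider a regular system of size $m$ and defect $n>0$. There are $\delta>0$ and an almost central section $(F,N)$, with projection $P$, such that $n$ is $\delta$-costly, $\norm{P\Pi}_2^2\ge\delta n$, and one of the following holds:
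\begin{enumerate}
\item[\rm(a)] $\delta$ depends only on $M$;
\item[\rm(b)] $\delta$ depends only on $M$ and $m$, and $(F,N)$ is dominated by a member of the system.
\end{enumerate}
Moreover, $|x^G|\gtrsim|N|$ for some $x\in F$.
\end{prop}

\begin{proof}
Let $\delta_0=\delta(M,5)$ be given by Lemma~\ref{l:match}, and put $\veps_0=\min(\delta_0/8,1/1600)$. Apply Lemma~\ref{l:local} with $\veps=1/10$ to both standard bases, obtaining sets $X$ of classes and $Y$ of characters. Since $\Pi$ has rank $n$, we have $|\Tr(Q_Y\Pi Q_X)|\ge4n/5$.

Let $X_0$ and $Y_0$ consist of those $v$ with $\norm{\Pi v}_2^2\ge1-\veps_0$. Put $X_1=X\setminus X_0$ and $Y_1=Y\setminus Y_0$. All these sets are invariant under power maps. At least one of
\[
\Tr(Q_{Y_0}\Pi Q_{X_0}),\qquad\Tr(Q_Y\Pi Q_{X_1}),\qquad\Tr(Q_{Y_1}\Pi Q_{X_0})
\]
has modulus at least $n/4$.

Suppose it is the first. We have $|X_0|,|Y_0|\le2n$ and $\norm{(1-\Pi)Q_{X_0}}_2^2\le2\veps_0n$. So $\ip{Q_{X_0}}{Q_{Y_0}}\ge n/4-2\veps_0^{1/2}n\ge n/5$. Apply Lemma~\ref{l:match} with $V_1=V_2=1$ and $\Lambda=5$. The resulting projection satisfies
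\[
\norm{P\Pi}_2\ge\norm{PQ_{X_0}}_2-(2\veps_0n)^{1/2}\ge\tfrac12(\delta_0n)^{1/2},
\]
and we obtain (a).

Suppose it is the second. Apply Lemma~\ref{l:match} to $X_1$ and $Y$, with $V_1=1$ and $V_2=\Pi_0$. Here $\Lambda$ depends only on $M$ and $m$. Since $\Pi_0Q_Y=\Pi Q_Y+o(1)$, we get the required lower bound for $\norm{P\Pi}_2$. We also get $\norm{PQ_{X_1}}_2^2\gtrsim n\gtrsim\Tr P$.

Each $v\in X_1$ has $\ip{\Theta v}v\ge\veps_0/2$. Also $E\Theta\le\Theta$, and both $P$ and $\Theta$ have non-negative matrix coefficients in the standard basis. Hence
\[
\Tr(P\Theta)\ge\Tr(PE\Theta)\ge\sum_{v\in X_1}\ip{Pv}v\ip{\Theta v}v\gtrsim\Tr P .
\]
By \eqref{eq:trace}, we obtain (b). The third case is the same, using $X_0$ and $Y_1$ with $V_1=\Pi_0$ and $V_2=1$.

Finally, apply Lemma~\ref{l:local} with $\veps=\delta^{1/2}/2$. It gives a set $X'$ of classes with $|X'|\lesssim n$ and $\norm{PQ_{X'}}_2^2\ge\delta n/4$. So some class $C$ has $\ip{Pe_C}{e_C}\gtrsim1$. This implies that $|C\cap xN|\gtrsim|N|$ for some $x\in C\cap F$.
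\end{proof}

\subsection{Completing the proof of Theorem~\ref{t:main}}

We shall iterate Proposition~\ref{p:step} twice, using the following observation.
\begin{itemize}
\item[$(*)$] For fixed $\delta$, there is no infinite sequence of $\delta$-costly numbers with $n_{i+1}\le(1-\delta/2)n_i$.
\end{itemize}
Indeed, the number of $i$ for which a given pair satisfies $\delta\le n_iw_{\chi,C}\le1/\delta$ is bounded in terms of $\delta$, while the sum in \eqref{eq:wA} is at most $M$.

Let $N$ be almost normal. We say that $x\in G$ has \emph{type} $N$ if $|x^G|\gtrsim|N|$ and, for some $H$ of finite index, $x^H$ is covered by finitely many left cosets of $N$. Two types $N,N'$ of the same element are commensurable. For if $H$ is small enough, finitely many cosets of $N\cap N'$ cover $x^H$, and so $|N\cap N'|\gtrsim|x^G|\gtrsim\max(|N|,|N'|)$. Note also that if $(F,N)$ is almost central, $x\in F$ and $|x^G|\gtrsim|N|$, then $x$ has type $N$.

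\begin{prop}\label{p:types}
There is a finite set $\mathcal W$ of almost normal subgroups such that every element of $G$ has a type in $\mathcal W$.
\end{prop}

\begin{proof}
Start with the empty system. While the defect is positive, apply Proposition~\ref{p:step}. In case (a), adjoin the new section and its conjugates. In case (b), absorb it by Lemma~\ref{l:merge}(a). Then regularize. By Lemma~\ref{l:progress}, each step multiplies the defect by at most $1-\delta/2$.

By $(*)$, case (a) occurs only finitely often. After its last occurrence $m$ is constant, so by $(*)$ again the process stops. We obtain a regular system of weakly central sections with defect zero. By \eqref{eq:defect0}, for every $x$ some member $(F,N)$ of it satisfies
\begin{equation}\label{eq:dense}
x\in F,\qquad|x^G\cap xN|\gtrsim|N| .
\end{equation}
It remains to find finitely many types for the elements satisfying \eqref{eq:dense}, with $(F,N)$ fixed.

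Choose $H\unlhd G$ of finite index normalizing $F$ and $N$, and $F_0$ of finite index in $F$, such that $[F_0,H]\preceq N$. Then $W=(N\cap H)[F_0,H]$ is normal in $H$ and commensurable with $N$. The subgroup $F_1=F\cap Z_G(H/W)$ contains $F_0$ and is normalized by $H$. Choose $H_1\unlhd G$, of finite index in $H$, which fixes each left coset of $F_1$ in $F$ under conjugation.

For $x\in F$ and $h\in H_1$, the commutator $[x,h]$ lies in $F_1\cap H$, so it is central in $H/W$. We use the identities
\[
[x,hh']=[x,h'][x,h]^{h'},\qquad[xy,h]=[x,h]^y[y,h].
\]
They show that $h\mapsto[x,h]W$ is a homomorphism, which depends only on $xF_1$. Hence $x^{H_1}W=xW_x$, where $W_x$ is one of finitely many normal subgroups of $H$.

The set $x^{H_1}$ meets $\gtrsim|W_x|/|N|$ left cosets of $N$. Each of them contains as many points of $x^G$ as $xN$ does. So \eqref{eq:dense} implies that $x$ has type $W_x$.
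\end{proof}

\begin{proof}[Proof that $G$ is $L$-flat for some finite $L$]
We may assume that $\mathcal W$ is closed under conjugation. Take its commensurability classes as an index set. Begin with the system in which $F_a=N_a$ is the intersection of the class $a$, and regularize. These sections are almost central.

Any section $(F,N)$ given by Proposition~\ref{p:step} has the property that $N$ is a type of some element. So $N$ is commensurable with some $N_a$, and we can absorb the section by Lemma~\ref{l:merge}(b), and then regularize. Repeat while the defect is positive. Since $m$ is constant, Lemma~\ref{l:progress} and $(*)$ show that the process stops. We obtain a regular system of almost central sections, of defect zero, in which no two $N_a$ are commensurable.

If the term indexed by $a$ in \eqref{eq:defect0} is not $o(1)$, then $x$ has type $N_a$. So there is just one such term. Thus for each $x$ there is an $a$ with
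\begin{equation}\label{eq:full}
x\in F_a,\qquad|x^G\cap xN_a|\ge(1-o(1))|N_a| .
\end{equation}

Choose $H_1\unlhd G$ of finite index, normalizing all the sections, such that $[F_a,H_1]\preceq N_a$ for all $a$. Put $N_a^-=N_a\cap H_1$ and $N_a^+=N_a^-[F_a,H_1]$. Choose $H\unlhd G$, of finite index in $H_1$, which centralizes all the finite groups $N_a^+/N_a^-$.

Let $x$ and $a$ satisfy \eqref{eq:full}. The map $h\mapsto[x,h]N_a^-$ is an antihomomorphism from $H$ to $N_a^+/N_a^-$. So $x^HN_a^-=xW$, where $W$ is one of the finitely many subgroups between $N_a^-$ and $N_a^+$. By \eqref{eq:full}, $x^G$ contains all but a proportion $o(1)$ of $xN_a^-$. The same holds for each coset $x^hN_a^-$, and hence for $xW$.

Put $N=W\cap H$. This is one of finitely many normal subgroups of $H$, and it has finite index in $W$. We have $x^H\subseteq xN$ and $|x^G\cap xN|\ge(1-o(1))|N|$. This completes the proof of Theorem~\ref{t:main}.
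\end{proof}

\section{The set of ZL-amenability constants}\label{s:values}

\subsection{Well-ordering}

\begin{proof}[Proof of Theorem~\ref{t:wellorder}]
For a rational tuple $c=(c_1,\dots,c_r)$, let $\mathcal Y_c$ be the set of all norms $\norm{\sum c_i\mu_{X_i}}_1$, where the $X_i=x_iK_i$ are cosets in a finite group. By Theorem~\ref{t:main} and Proposition~\ref{p:upper}(c), each bounded subset of $\cZL$ is covered by finitely many $\mathcal Y_c$.

For non-empty $J\subseteq\{1,\dots,r\}$ write $X_J=\bigcap_{j\in J}X_j$ and $K_J=\bigcap_{j\in J}K_j$. For $i\in J$ put $t_{i,J}=|X_J|/|X_i|$, which is $0$ or $1/|K_i:K_J|$. Split the group according to the set $I$ of cosets containing a given point. Inclusion--exclusion gives
\begin{equation}\label{eq:Phi}
\Bigl\Vert\sum_ic_i\mu_{X_i}\Bigr\Vert_1=\Phi(t):=\sum_{I\ne\emptyset}\,\Bigl|\sum_{i\in I}\sum_{J\supseteq I}(-1)^{|J\setminus I|}c_it_{i,J}\Bigr| .
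\end{equation}
The function $\Phi$ is continuous and rational-valued on a finite power of the compact set $\{0,1,\frac12,\frac13,\dots\}$. So all limit points of $\mathcal Y_c$ are rational. Moreover, each limit point of the image of a compact set is the image of a limit point. Hence some finite iterate of the derived set of $\mathcal Y_c$ is empty.

Suppose that $\mathcal Y_c$ contains a strictly decreasing sequence. Pass to a subsequence along which each index $|K_i:K_J|$ is constant or tends to infinity, and each $X_J$ is always empty or never empty. Call $i$ and $j$ equivalent if $K_i\cap K_j$ has constant index in both $K_i$ and $K_j$. Grouping equivalent terms, write $\sum c_i\mu_{X_i}=\sum_\alpha\nu_\alpha$. By \eqref{eq:Phi}, each $\norm{\nu_\alpha}_1$ is constant along the subsequence. For inequivalent $i,j$,
\[
\norm{\min(\mu_{X_i},\mu_{X_j})}_1\le\frac{|K_i\cap K_j|}{\max(|K_i|,|K_j|)}\to0 .
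\]
So our sequence converges to $\sum_\alpha\norm{\nu_\alpha}_1$. By the triangle inequality it is also bounded above by this number, which is a contradiction. Therefore $\cZL$ is well-ordered.

A bounded well-ordered set of reals has non-empty $k$th derived set exactly when its order type is at least $\omega^k$. So every bounded part of $\cZL$ has order type less than $\omega^\omega$. On the other hand, $\cZL$ is closed under products, and contains the values $2-4^{-j}$ of the extraspecial $2$-groups \cite{AzSaSp,ACS}. So $2^k$ lies in its $k$th derived set. Hence the order type is exactly $\omega^\omega$.
\end{proof}

\subsection{The smallest values}

This subsection does not use Theorem~\ref{t:main}. Let $G$ be non-abelian, put $t=|[G,G]|$, and let $d$ be the least degree of a non-linear irreducible character. Counting characters gives the standard bound
\begin{equation}\label{eq:cp}
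\cp(G)\le\frac1t+\frac1{d^2}\Bigl(1-\frac1t\Bigr)\le\frac58 .
\end{equation}

\begin{cor}
If $G$ is non-abelian then $\ASS(G)\ge11/8$ and $\AMZA(G)\ge7/4$.
\end{cor}

This follows from Proposition~\ref{p:minorant}, and equality holds for the dihedral group of order $8$. Whether $\ASS$ has any gap above $1$ was asked in \cite{Choi}. The bound for $\AMZA$ was suggested by computations in \cite{Saw}, and proved there under an extra hypothesis.

\begin{thm}\label{t:small}
$\AMZL(G)<59/27$ if and only if $|[G,G]|\le2$. In that case $\AMZL(G)=2-1/|G:Z(G)|$.
\end{thm}

\begin{proof}
If $t=2$, the non-linear irreducible characters vanish off the centre and have degree $|G:Z(G)|^{1/2}$. The stated value then follows from \cite[Theorem 2.4]{ACS}.

Suppose that $\AMZL(G)<59/27$ and $t\ge3$. By Proposition~\ref{p:minorant}, $\ASS(G)-1<16/27$ and $\cp(G)>11/27$. Then \eqref{eq:cp} forces $d=2$ and $t\le4$. Also $G$ has no quotient isomorphic to $S_3$, because $\AMZL(S_3)=7/3$ and $\AMZL$ does not increase under quotients (see \cite{Choi}).

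If $t=3$, an irreducible representation of degree $2$ maps $G$ onto a subgroup of ${\rm PGL}_2(\Cplx)$ whose derived subgroup has order $3$. Such a group is dihedral of order $6$ or $12$. It maps onto $S_3$, which is a contradiction.

If $t=4$, then $G/Z(G)$ is not cyclic, $C_2\times C_2$ or $S_3$. So it has order at least $8$. Write $\mathbb E$ for the average over $x\in G$. By \cite[Proposition 5.1]{Choi}, $\ASS(G)-1\ge(d^2-1)\,\mathbb E(1-|x^G|/t)$. Now $1-k/4\ge2(1/k-1/4)$ for $k=2,3,4$, and for $k=1$ this fails by $3/4$. Since $\mathbb E\,|x^G|^{-1}=\cp(G)$,
\[
\ASS(G)-1\ge3\Bigl(2\Bigl(\frac{11}{27}-\frac14\Bigr)-\frac34\cdot\frac18\Bigr)>\frac{16}{27},
\]
which is again a contradiction.
\end{proof}

A group with $|[G,G]|\le2$ is the product of a $2$-group and an abelian group. So Theorem~\ref{t:small} gives positive answers to the two questions on nilpotency in \cite[Section 6]{Choi}. It also settles the question asked there about the topology of $\cZL$.

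\begin{cor}\label{c:notclosed}
$\cZL$ is not closed, and it has a non-isolated point.
\end{cor}

\begin{proof}
The number $2$ is a limit point, and is not in $\cZL$ by Theorem~\ref{t:small}. The extraspecial $3$-groups give the values $1+\frac43(1-9^{-j})$, by \cite{ACS}. These converge to $7/3=\AMZL(S_3)$.
\end{proof}

\section{Questions for future investigation}

\begin{qn}
How quickly can $\AMZL(G)$, or the least $L$ for which $G$ is $L$-flat, grow as a function of $\ASS(G)$?
\end{qn}

In Corollary~\ref{c:solvable}, both the index and the derived length are allowed to depend on the bound. We do not know whether the second dependence is needed.

\begin{qn}
Is there an absolute constant $k$ such that every $L$-flat group has a subgroup of derived length at most $k$, with index bounded in terms of $L$?
\end{qn}

\appendix
\section{The proofs of Lemma~\ref{l:subgroup} and Lemma~\ref{l:merge}}

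A \emph{$\Lambda$-approximate group} is a finite symmetric set $B\ni e$ such that $B^2$ is covered by $\Lambda$ left translates of $B$. Thus $|B^k|\le\Lambda^{k-1}|B|$. We need three known results. In the first two, $\Lambda'$ depends only on $\Lambda$.

\begin{quoted}[Balog--Szemer\'edi--Gowers theorem; Tao, {\cite[Section 5]{Tao}}]\label{t:BSG}
Let $S$ be a finite non-empty subset of a group, with $\norm{1_{S^{-1}}*1_S}_2^2\ge|S|^3/\Lambda$. Then there is a $\Lambda'$-approximate group $B$ such that $|B|\le\Lambda'|S|$ and $|S\cap xB|\ge|S|/\Lambda'$ for some $x$.
\end{quoted}

\begin{quoted}[Breuillard--Green--Tao, {\cite[Theorem 2.10]{BGT}}]\label{t:BGT}
Let $B$ be a $\Lambda$-approximate group. There are a finite subgroup $N$, elements $g_1,\dots,g_r$ normalizing it with $r\le\Lambda'$, and integers $\ell_1,\dots,\ell_r\ge0$, such that:
\begin{itemize}
\item $Nw\subseteq B^4$ for each word $w$ in the $g_i^{\pm1}$ in which $g_i^{\pm1}$ occurs at most $\ell_i$ times;
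\item the cosets $Ng_1^{k_1}\cdots g_r^{k_r}$ with $|k_i|\le\ell_i$ are distinct, and their union has at least $|B|/\Lambda'$ elements.
\end{itemize}
\end{quoted}

This is the part we need of the statement that $B^4$ contains a large coset nilprogression in normal form.

\begin{quoted}[Schlichting \cite{Sch}; see {\cite[Theorem 4.2.4]{Wa}}]\label{t:sch}
Let $\mathcal F$ be a conjugation-invariant family of subgroups of a group, with $|K:K\cap K'|$ uniformly bounded for $K,K'\in\mathcal F$. Then some normal subgroup contains, with finite index, an intersection of finitely many members of $\mathcal F$.
\end{quoted}

\begin{proof}[Proof of Lemma~\ref{l:subgroup}]
Pass to an ultraproduct of counterexamples, with $\tau$ fixed. We must find an almost normal subgroup $K$ with $|K|\lesssim s\lesssim|K\cap S_1|$. The set $S=\{|v|\ge\tau\}$ contains $S_1$ and has at most $s/\tau^2$ points. It is invariant under conjugation and power maps.

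\paragraph{Step 1: an approximate group.}
Write $v=\sum c_\chi\chi$ and put $u=\sum|c_\chi|\chi$. This is power-invariant, hence real. Let $\rho=u^2$. Then $\rho$ is a power-invariant, non-negative combination of characters, with $0\le\rho\le1$ and $\sum_x\rho(x)=s$. Extend these functions linearly to $\Cplx\Gamma$.

By Cauchy--Schwarz, $|v(a)|^2\le u(a^**a)$ for $a\in\Cplx\Gamma$. Given a non-empty $S'\subseteq S$, take $a=\mu_{S'}\overline v/|v|$. This gives
\begin{equation}\label{eq:energy}
\sum_{x,y\in S'}\rho(y^{-1}x)\ge\tau^4|S'|^2 .
\end{equation}
Since $\norm\rho_2^2\le s$, it follows that $\norm{1_{S_1^{-1}}*1_{S_1}}_2^2\gtrsim s^3$. Theorem~\ref{t:BSG} gives an approximate group $B$ and an element $x_0$ with $|B|\lesssim s\lesssim|S_1\cap x_0B|$. Applying \eqref{eq:energy} to $S_1\cap x_0B$, we get
\begin{equation}\label{eq:B}
\sum_{x,y\in B}\rho(y^{-1}x)\gtrsim s^2 .
\end{equation}

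\paragraph{Step 2: an almost invariant vector.}
Put $\norm a_\rho=\rho(a^**a)^{1/2}$. This is a Hilbert seminorm, invariant under translations on both sides. So $\norm a_\rho\le\norm a_1$ and $\norm{a*b}_\rho\le\norm a_\rho\norm b_1$.

Apply Theorem~\ref{t:BGT} to $B$, and discard those $g_i$ for which $\ell_i$ is finite. This costs only a finite factor, so the set $Z_0=N\gen{g_1}\cdots\gen{g_r}$ satisfies $|Z_0\cap B^4|\gtrsim s$.

Let $U=N\cup\{g_1^{\pm1},\dots,g_r^{\pm1}\}$. The increasing sets $U^jB$ lie in $B^5$ for all $j$ up to some infinite bound. So some $j$ in this range has $|U^{j+1}B\setminus U^jB|=o(s)$. Put $\xi=\mu_{U^jB}$. By \eqref{eq:B}, $\norm\xi_\rho\gtrsim1$. Say that $g$ \emph{almost fixes} $\xi$ if $\norm{\delta_g*\xi-\xi}_\rho=o(1)$. Every $g\in U$ does so.

\paragraph{Step 3: a subgroup.}
We claim that if $g$ almost fixes $\xi$, then so does every element of the internal cyclic group $\gen g$. This is where power-invariance is used.

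Let $q_\lambda\in\Cplx\gen g$ be the spectral idempotents of $\delta_g$, and let $q$ be the sum of those with $0<|\lambda-1|\le\eta$. The weights $\rho(q_\lambda)\ge0$ have sum at most $1$, and depend only on the order of the root of unity $\lambda$. The primitive $k$th roots of unity become equidistributed as $k\to\infty$. So, given $\veps$, we can choose $\eta$ with $\rho(q)\le\veps^2$. Then
\[
\norm{\xi-\mu_{\gen g}*\xi}_\rho\le\norm{q*\xi}_\rho+\eta^{-1}\norm{\delta_g*\xi-\xi}_\rho\le\veps+o(1).
\]
Since $\veps$ is arbitrary, the claim follows.

Put $Z=Z_0\cup Z_0^{-1}$. For finite $k$, every element of $Z^k$ almost fixes $\xi$. Hence
\[
\norm\xi_\rho^2-o(1)\le\norm{\mu_{Z^k}*\xi}_\rho^2\le\norm{\mu_{Z^k}}_\rho^2\le s/|Z^k| .
\]
So $|Z^k|/|Z|$ has a finite bound independent of $k$. If $z_j\in Z^{3j+1}\setminus Z^{3j}$, the sets $z_jZ$ are disjoint. It follows that the sets $Z^k$ stabilize at a finite stage, to a subgroup $K_1$ with $|K_1|\lesssim s\lesssim|K_1\cap B^4|$.

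Each left coset of $K_1$ that meets $B$ contains $\gtrsim s$ points of $B^5$. So there are finitely many such cosets. Therefore some coset $x_1K_1$ contains $\gtrsim s$ points of $S_1$.

\paragraph{Step 4: almost normality.}
Each conjugate of $x_1K_1$ contains a fixed positive proportion of $S$. So there is $\eta>0$ such that, among sufficiently many of these conjugates, two share at least $\eta s$ points. A maximal family of conjugates of $K_1$ with pairwise intersections smaller than $\eta s$ is therefore finite. Every conjugate of $K_1$ shares at least $\eta s$ points with a member of this family.

Thus the conjugates of $K_1$ fall into finitely many commensurability classes, with uniformly bounded indices within each class. The commensurator $\Gamma_1$ of $K_1$ is therefore internal and of finite index. Theorem~\ref{t:sch} gives $K_2\unlhd\Gamma_1$ commensurable with $K_1$. It is internal, being a finite union of cosets of an internal subgroup.

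Choose $x$ and $\veps$ with $|xK_2\cap S_1|\ge\veps s$. Consider the finite set of left cosets of $K_2$ which contain at least $\veps s$ points of $S$. It is permuted by conjugation under $\Gamma_1$. The subgroup $K_2$ acts on it by left multiplication, so each member $yK_2$ has $K_2\preceq yK_2y^{-1}$. Hence $y\in\Gamma_1$.

We now have a finite subset of the group $\Gamma_1/K_2$, invariant under conjugation and power maps. Its member $xK_2$ has finitely many conjugates. It also has finite order, since the cyclic group it generates has finitely many generators. Take $K=\gen xK_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:merge}]
For each index $a$, make a list consisting of $(F_a,N_a)$ and certain conjugates $(F^g,N^g)$. In case (a), take those dominated by $(F_a,N_a)$. In case (b), take those with $N^g$ commensurable with $N_a$. Write the list as $(F^{(i)},N^{(i)})$.

Let $F_a'$ be generated by the $F^{(i)}$. The intersection $N_a''$ of the $N^{(i)}$ is commensurable with $N_a$. Let $N_a'$ be the intersection of the finitely many $F_a'$-conjugates of $N_a''$. This defines a system with the required covering property. Below, $H$ is a sufficiently small normal subgroup of finite index in $G$, normalizing all the subgroups in the lists.

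(a) The group $W=\prod_i(F^{(i)}\cap H)$ is normal in $H$ and commensurable with $F_a$. Since $[F^{(i)},H]\le W$, we have $F_a'\le Z_G(H/W)$. So the centre of $F_a'/W$ has finite index. By Schur's theorem, the finite subgroups $F^{(i)}W/W$ generate a finite group. Hence $|F_a':F_a|$ is finite.

Choose $F_0$ of finite index in $F_a$ with $[F_0,H]\preceq N_a''$. Write $N_a'=\bigcap_j(N_a'')^{y_j}$, with finitely many $y_j\in F_a'$. Then $F_1=\bigcap_jF_0^{y_j}$ has finite index in $F_a'$, and $[F_1,H]\preceq N_a'$.

(b) This time put $W=\prod_i[F^{(i)},H]$. Then $W\unlhd H$, $W\preceq N_a$ and $F_a'\le Z_G(H/W)$. For $y\in F_a'$ we have $(N_a\cap H)^y\le(N_a\cap H)W$. So $N_a^y\preceq N_a$, and these two subgroups are commensurable because they have the same order. Hence $N_a'$ is commensurable with $N_a$, and $[F_a',H]\le W\preceq N_a'$.
\end{proof}

\end{document}
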